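\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\bD}{\boldsymbol{\Delta}^{1}_{2}}
\newcommand{\bS}{\boldsymbol{\Sigma}^{1}_{2}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\HC}{\mathrm{HC}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\cov}{\operatorname{cov}}
\newcommand{\non}{\operatorname{non}}
\newcommand{\rest}{\mathord{\upharpoonright}}

\newtheorem{thrm}{Theorem}[section]
\newtheorem{lem}[thrm]{Lemma}
\newtheorem{prop}[thrm]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[thrm]{Definition}
\newtheorem{remark}[thrm]{Remark}

\begin{document}

\title{The universally measurable sets may be exactly the $\bD$ sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

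\begin{abstract}
We show that in a proper, cofinality-preserving extension of $\bL$, a set of
reals is universally measurable if and only if it is $\bD$. The continuum can be
any cardinal $\kappa$ with $\kappa^{\aleph_1}=\kappa$. This strengthens a theorem
of Larson and Shelah, who obtained one inclusion, with continuum $\aleph_2$. The
corresponding equality for category is also consistent, and the two equalities
contradict each other.
\end{abstract}

By a \emph{real} we mean an element of $2^{\omega}$, which we identify with a
subset of $\omega$. Let $\cN$ and $\cM$ be the null and meager ideals on
$2^{\omega}$. For $I\in\{\cN,\cM\}$, let $\cU_I$ be the class of subsets $A$ of
Polish spaces such that, for each Borel map $\varphi$ from $2^{\omega}$ to the
ambient space, $\varphi^{-1}[A]$ differs from a Borel set by a member of $I$.
The members of $\cU_{\cN}$ are the \emph{universally measurable} sets. Following
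\cite{LS}, we call the members of $\cU_{\cM}$ \emph{universally categorical}
(see \cite{EP} for other names and characterizations). These classes, like the
class $\bD$, are closed under complements and Borel preimages, so in comparing
them it is enough to consider sets of reals. Our general references are
\cite{BJ,Je,Ke}.

Larson and Shelah \cite{LS} proved that if $\bV=\bL[a]$ for a real $a$, then
$\cU_{\cN}\cup\cU_{\cM}\subseteq\bD$ holds in a proper forcing extension. This
gave a partial answer to problem CG of Fremlin's list \cite{Fr}. In their model
the continuum is $\aleph_2$ and, as they show, some $\bD$ set belongs to neither
class. We obtain equality, for either ideal, and we remove the bound on the
continuum. The forcing notions are specified in Theorem \ref{explicit}.

\begin{thrm}\label{main}
Suppose that there is a real $a$ such that every real is in $\bL[a]$, and let
$\kappa$ be an infinite cardinal with $\kappa^{\aleph_1}=\kappa$. Each of the
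following statements holds in some proper, cofinality-preserving forcing
extension in which $2^{\aleph_0}=\kappa$.
\begin{enumerate}
\item A subset of a Polish space is universally measurable if and only if it is
$\bD$.
\item A subset of a Polish space is universally categorical if and only if it is
$\bD$.
\item All universally measurable sets and all universally categorical sets are
$\bD$.
\end{enumerate}
\end{thrm}

In Section \ref{limitsec} we show that no two of these statements can hold
together, and that each implies $2^{\aleph_1}=2^{\aleph_0}$, which accounts for
the restriction on $\kappa$. We also determine the exact anti-large cardinal
hypothesis involved: each statement can be forced by a set forcing if and only if
some set of ordinals has no sharp.

The other closely related result is due to Larson, Neeman and Shelah \cite{LNS}.
They showed that in the random model a set of reals is universally measurable
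exactly when it and its complement are unions of $\aleph_1$ Borel sets. In that
model one has the opposite inclusion, $\bD\subseteq\cU_{\cN}$.

\section{Outline of the proof}\label{outlinesec}

From now on $I$ is one of $\cN$ and $\cM$, and \emph{small} means null or meager
accordingly. As usual, $\cov(I)$ is the least number of small sets which cover
$2^{\omega}$, and $\non(I)$ is the least cardinality of a set of reals which is
not small. We use the following theorem of Judah (Ihoda) and Shelah \cite{IS}.

\begin{thrm}\label{js}
All $\bD$ sets of reals are Lebesgue measurable (respectively, have the property
of Baire) if and only if for each real $c$ there is a random (respectively,
Cohen) real over $\bL[c]$.
\end{thrm}

The first conclusion of the next proposition is the strategy of \cite{LS}.

\begin{prop}\label{reduce}
Consider the following statements.
\begin{itemize}
\item[(a)] Each set of at most $\aleph_1$ reals is $\bS$.
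\item[(b)] Each set of reals in $\cU_I$ is a union of $\aleph_1$ analytic sets.
\item[(c)] $\cov(I)>\aleph_1$.
\end{itemize}
If (a) and (b) hold then $\cU_I\subseteq\bD$. If (c) holds then
$\bD\subseteq\cU_I$.
\end{prop}

\begin{proof}
Fix a universal analytic set $Q\subseteq 2^{\omega}\times 2^{\omega}$. By (b),
each set of reals in $\cU_I$ has the form $\{w:\exists y\in Y\ (y,w)\in Q\}$ with
$|Y|\leq\aleph_1$. By (a) it is $\bS$, and the same applies to its complement.
Each model $\bL[c]$ has at most $\aleph_1$ Borel codes, so (c) provides the
generic reals in Theorem \ref{js}. Since $\bD$ is closed under Borel preimages,
the second conclusion follows.
\end{proof}

The model of \cite{LS} comes from a countable support iteration in which each
step forces the Continuum Hypothesis (CH), so that method cannot make the
continuum larger than $\aleph_2$. We instead add reals $x_t$ ($t<\kappa$) by a
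single forcing. Some of these reals have the task of coding $\aleph_1$ many bits
of the earlier ones. The others are left unconstrained, and they will avoid small
sets. A condition consists of a countable system of equations, which does part of
the coding, together with a non-small set of possible values for the
unconstrained reals.

Two ingredients of the coding come from earlier work. Forcing with partial
functions whose domains follow a tower, and whose behavior on the differences of
the tower is prescribed, is the idea of Chodounsk\'y's guided version \cite{Ch} of
Grigorieff forcing \cite{Gri}. Decoding by a function which takes both values on
every perfect set is taken from \cite{LS}.

\begin{remark}
The central facts are that each positive set of solutions to one of our systems
contains a condition (Lemma \ref{positive}), and that for suitable systems almost
every solution is generic over a given countable model (Lemma \ref{generic}).
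Statements (a), (b) and (c) are derived from these in Lemmas \ref{coding},
\ref{union} and \ref{covering}.
\end{remark}

\section{Coding along a tower}\label{codingsec}

Until the end of Section \ref{mainsec}, $a$ and $\kappa$ are as in Theorem
\ref{main}. Then CH holds, $\operatorname{cf}(\kappa)>\omega_1$, and the set $\HC$
of hereditarily countable sets is $\bL_{\omega_1}[a]$. Let
$\langle\ell_\xi:\xi<\omega_1\rangle$ list $\bL_{\omega_1}[a]$ in the order of
constructibility. We write $\subseteq^*$ and $=^*$ for inclusion and equality
modulo finite sets.

\begin{lem}\label{tower}
There are infinite sets $B_\alpha\subseteq\omega$ $(\alpha<\omega_1)$ and a
function $F\colon 2^{\omega}\to 2$ such that
\begin{enumerate}
\item $B_0=\omega$, $B_\beta\subseteq^* B_\alpha$ for $\alpha<\beta$, and each set
$A_\alpha=B_\alpha\setminus B_{\alpha+1}$ is infinite;
\item for each $h\in\omega^{\omega}$ there is a $\beta$ such that
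$|B_\beta\cap h(k)|\leq k$ for all $k$;
\item $F$ is constant on each $=^*$-class and takes both values on each perfect
set;
\item the functions $\alpha\mapsto A_\alpha$ and $F$ are $\Sigma_1$-definable over
$\bL_{\omega_1}[a]$ from $a$.
\end{enumerate}
\end{lem}

\begin{proof}
At a limit stage let $B_\alpha$ be an infinite set almost contained in the earlier
ones. Let $B_{\alpha+1}$ be an infinite, coinfinite subset of $B_\alpha$, thin
enough to witness (2) for $\ell_\alpha$ if $\ell_\alpha\in\omega^{\omega}$. We
define $F$ in $\omega_1$ stages, at each of which its domain is countable. If
$\ell_\xi$ is a perfect tree, take two of its branches lying in distinct
$=^*$-classes on which $F$ is not yet defined, and give these classes the values
$0$ and $1$. If $\ell_\xi$ is a real at which $F$ is not yet defined, give its
class the value $0$. Making the constructibly least choice at each step yields
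(4).
\end{proof}

Fix these objects. The sets $A_\alpha$ are pairwise almost disjoint. Moreover,
$A_\alpha\cap B_\delta$ is finite if $\alpha<\delta$, and
$A_\alpha\subseteq^* B_\delta$ if $\alpha\geq\delta$.

Let $R$ be either the empty set or the set of odd ordinals below $\kappa$, and let
$T=\kappa\setminus R$. The coding reals will be indexed by $T$. We call the
elements of $\kappa\times\omega$ \emph{variables} and let
$X=2^{\kappa\times\omega}$. For $x\in X$ and $t<\kappa$, $x_t$ is the real
$n\mapsto x(t,n)$. A \emph{term} is a function from $X$ to $2$ which is constant
or has one of the forms $x\mapsto x(v)$ and $x\mapsto 1-x(v)$, for a variable $v$.
We identify the constant terms with their values.

There are $\kappa$ many $\omega_1$-sequences of terms, and the variables of each
lie in $t\times\omega$ for some $t<\kappa$. We can therefore fix terms
$g_{t,\alpha}$ ($t\in T$, $\alpha<\omega_1$) such that
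\begin{itemize}
\item $g_{t,\alpha}$ depends only on the variables in $t\times\omega$;
\item each $\omega_1$-sequence of terms is
$\langle g_{t,\alpha}:\alpha<\omega_1\rangle$ for some $t\in T$.
\end{itemize}
Let $\Lambda_t=\{0,1\}\cup\{g_{t,\alpha},\,1-g_{t,\alpha}:\alpha<\omega_1\}$. We
aim to add a point $x$ such that $F(x_t\cap A_\alpha)=g_{t,\alpha}(x)$ for all
$t\in T$ and $\alpha<\omega_1$.

\begin{df}\label{schemedef}
A \emph{scheme} is a function $p$ on a countable subset of $T\times\omega$, with
each value $p(t,n)$ in $\Lambda_t$, such that for each $t\in T$ there is an
ordinal $\delta_p(t)<\omega_1$ satisfying the following.
\begin{enumerate}
\item The set $E_p(t)=\{n:(t,n)\notin\dom(p)\}$ is almost equal to
$B_{\delta_p(t)}$.
\item For each $\alpha<\delta_p(t)$ there are $z_0,z_1\subseteq A_\alpha$ with
$F(z_0)=0$ and $F(z_1)=1$ such that, for all but finitely many $n\in A_\alpha$,
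$p(t,n)$ is the term
\[x\mapsto z_{g_{t,\alpha}(x)}(n).\]
\end{enumerate}
\end{df}

The ordinal $\delta_p(t)$ is determined by (1), and the term displayed in (2) is
always in $\Lambda_t$. The requirements concern each $t$ separately. They are
preserved, with the same $\delta_p$, when finitely many values of $p$ are deleted,
or when finitely many variables in $T\times\omega$ are given new, constant values.

\begin{lem}\label{extend}
Let $p$ be a scheme, $S\subseteq T$ countable and $y\in X$, and let
$\gamma<\omega_1$ be at least $\delta_p(t)$ for each $t\in S$. For $t\in S$, let
$H_t\subseteq E_p(t)$ be such that $B_\gamma\subseteq^* H_t$ and
$H_t\cap A_\alpha$ is infinite whenever $\delta_p(t)\leq\alpha<\gamma$ (for
instance, $H_t=E_p(t)$). Then there is a scheme $q\supseteq p$ such that, for all
$t\in S$, $\delta_q(t)=\gamma$ and $q(t,n)$ is the constant $y(t,n)$ for each
$n\in E_p(t)\setminus H_t$.
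\end{lem}

\begin{proof}
We extend $p$ on $\{t\}\times\omega$ for each $t\in S$. Let $E=H_t\cap B_\gamma$;
this will be $E_q(t)$. The countably many sets $A_\alpha$ with
$\delta_p(t)\leq\alpha<\gamma$ have pairwise disjoint cofinite subsets $A'_\alpha$
contained in $E_p(t)\setminus E$. For each such $\alpha$, the subsets of
$A'_\alpha$ which agree with $y_t$ on $A'_\alpha\setminus H_t$ form a perfect set.
Choose $z_0,z_1$ in this set with $F(z_i)=i$, and for $n\in A'_\alpha$ let $q(t,n)$
be the term displayed in Definition \ref{schemedef}. For the remaining
$n\in E_p(t)\setminus E$, let $q(t,n)$ be the constant $y(t,n)$.
\end{proof}

\section{Solutions and conditions}\label{condsec}

A subset of $X$, or a function from $X$ to $2^{\omega}$, will be called
\emph{Borel} if it depends only on a countable set $J$ of variables and is Borel
when regarded as defined on $2^J$. A Borel set is \emph{small} if it is small in
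$2^J$; this does not depend on the choice of $J$. We write $\mu$ for the usual
product measure. Borel sets and functions are reinterpreted in forcing extensions
by means of their codes.

The set of \emph{solutions} of a scheme $p$ is the Borel set
\[[p]=\{x\in X: x(v)=p(v)(x)\text{ for all }v\in\dom(p)\}.\]
Since $p(t,n)$ depends only on $t\times\omega$, recursion on $t$ gives the
following facts.
\begin{itemize}
\item[(S1)] For each $x\in X$ there is a unique $\pi_p(x)\in[p]$ which agrees with
$x$ outside $\dom(p)$.
\item[(S2)] Each function $x\mapsto\pi_p(x)(t,n)$ is a term depending only on
$((t+1)\times\omega)\setminus\dom(p)$.
\item[(S3)] If $J$ is a set of variables and $p(v)$ depends only on $J$ for each
$v\in J\cap\dom(p)$, then $\pi_p(x)\rest J$ is determined by $p\rest J$ and
$x\rest J$.
\end{itemize}
A Borel set $K\subseteq X$ is \emph{$p$-positive} if the Borel set
$\pi_p^{-1}[K]$ is not small.

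\begin{df}\label{podef}
A \emph{base} is a non-small Borel subset of $X$ which depends only on
$R\times\omega$. The partial order $\bbP=\bbP_{I,R}$ consists of the sets
$b\cap[p]$, where $b$ is a base and $p$ is a scheme. It is ordered by inclusion.
\end{df}

Since $\pi_p^{-1}[b\cap[p]]=b$, the condition $b\cap[p]$ is $p$-positive. If
$R=\emptyset$ then $X$ is the only base, so
$\bbP_{\cN,\emptyset}=\bbP_{\cM,\emptyset}$.

\begin{lem}\label{normal}
Let $b,c$ be bases and let $p,q,r$ be schemes.
\begin{enumerate}
\item If $\dom(q)=\dom(r)$ and $c\cap[q]\subseteq[r]$, then $c\cap[q]=c\cap[r]$.
\item If $c\cap[q]\subseteq b\cap[p]$, then $c\subseteq b$ and there is a scheme
$q'\supseteq p$ with $c\cap[q']=c\cap[q]$.
\end{enumerate}
\end{lem}

\begin{proof}
For (1), let $x\in c\cap[r]$. Then $\pi_q(x)$ is in $c\cap[q]\subseteq[r]$ and
agrees with $x$ outside $\dom(r)$, so it equals $x$ by (S1).

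For (2), if $x\in c$ then $\pi_q(x)\in b$, so $x\in b$. Suppose that
$v=(t,n)\in\dom(p)\setminus\dom(q)$. Take $x\in c\cap[q]$, change its value at $v$
and apply $\pi_q$. The resulting point of $c\cap[q]$ agrees with $x$ on
$t\times\omega$ but not at $v$, which is impossible as both are in $[p]$. Hence
$\dom(p)\subseteq\dom(q)$, and $\delta_p(t)\leq\delta_q(t)$ for all $t$. Let $q'$
agree with $p$ on $\dom(p)$ and with $q$ on $\dom(q)\setminus\dom(p)$. On almost
all of $\{t\}\times A_\alpha$, $q'$ agrees with $p$ if $\alpha<\delta_p(t)$, and
with $q$ if $\delta_p(t)\leq\alpha<\delta_q(t)$. So $q'$ is a scheme. As
$c\cap[q]\subseteq[p]\cap[q]\subseteq[q']$, part (1) applies.
\end{proof}

The next lemma is a variant of Eggleston's theorem \cite{Eg} and its category
analogue; see \cite{MRZ} for related results on Silver trees.

\begin{lem}\label{cube}
Let $J$ be a countably infinite set and let $L\subseteq 2^J$ be a non-small Borel
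set. There are finite subsets $J_0\subseteq J_1\subseteq\cdots$ of $J$ such that,
whenever $H\subseteq J$ and $|H\cap J_n|\leq n$ for all $n$, $L$ has a non-small
Borel subset which depends only on $J\setminus H$.
\end{lem}

\begin{proof}
For measure, we may assume that $L$ is closed. Let $\epsilon=\mu(L)$. Choose
increasing finite sets $J_n$ with union $J$ such that the sets
$O_n=\{x:\exists y\in L\ \, y\rest J_n=x\rest J_n\}$ satisfy
$\mu(O_n\setminus L)<\epsilon 4^{-n-2}$. These sets decrease to $L$. Given $H$,
let $Y_n$ be the set of points which agree outside $H$ with a member of
$O_n\setminus O_{n+1}$. As $O_n\setminus O_{n+1}$ depends only on $J_{n+1}$, $Y_n$
is the union of at most $2^{n+1}$ of its translates. So
$\sum_n\mu(Y_n)\leq\epsilon/4$. Since $H\cap J_0=\emptyset$, the set
$O_0\setminus\bigcup_n Y_n$ is as required.

For category, let $O$ be a basic open set in which $L$ is comeager, depending on
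the finite set $J_0$. By the usual description of comeager sets
\cite[Theorem 2.2.4]{BJ}, there are a $y\in 2^J$ and a partition of
$J\setminus J_0$ into finite sets $P_k$ ($k\in\omega$) such that $L$ contains each
$x\in O$ agreeing with $y$ on infinitely many $P_k$. Let
$J_n=J_0\cup\bigcup_{k<2n}P_k$. Any $H$ as in the statement is disjoint from $J_0$
and from infinitely many $P_k$. The set of $x\in O$ which agree with $y$ on
infinitely many of these $P_k$ is as required.
\end{proof}

\begin{lem}\label{positive}
If $p$ is a scheme and $K$ is a $p$-positive Borel set, then there are a base $b$
and a scheme $q\supseteq p$ such that $b\cap[q]\subseteq K$.
\end{lem}

\begin{proof}
The set $L=\pi_p^{-1}[K]$ depends only on a set $J=U\cup W$, where
$U\subseteq R\times\omega$ is countable and $W=\bigcup_{t\in S}\{t\}\times E_p(t)$
for a nonempty countable $S\subseteq T$. Regard $L$ as a subset of $2^J$, and take
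sets $J_n$ as in Lemma \ref{cube}. Call $H\subseteq J$ \emph{sparse} if
$|H\cap J_n|/n$ tends to $0$. Each infinite subset of $J$ has an infinite sparse
subset.

Choose $h\in\omega^{\omega}$ with $J_{k^2}\subseteq\kappa\times h(k)$ for all $k$,
and let $\beta$ be given by Lemma \ref{tower}(2). Let $\gamma<\omega_1$ be above
$\beta$ and all $\delta_p(t)$ ($t\in S$). For $t\in S$, the set
$\{t\}\times(B_\gamma\cap E_p(t))$ has at most $k+|B_\gamma\setminus B_\beta|$
points in $J_{k^2}$, so it is sparse. For each $t\in S$ and
$\alpha\in[\delta_p(t),\gamma)$, choose also an infinite sparse subset of
$\{t\}\times(A_\alpha\cap E_p(t))$. We have now named countably many sparse sets.
List them, and remove finitely many points from the $j$th so that, for every $n$,
it has at most $2^{-j-1}n$ points in $J_n$. Let $H$ be the union of the resulting
sets. Then $|H\cap J_n|\leq n$ for all $n$, and the sets $H_t=\{n:(t,n)\in H\}$
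satisfy the hypotheses of Lemma \ref{extend}.

Let $L'\subseteq L$ be a non-small Borel set depending only on $J\setminus H$. By
the Fubini or Kuratowski--Ulam theorem, there is a $y\in X$ such that
\[b=\{x\in X:(x\rest U)\cup(y\rest W)\in L'\}\]
is a base. Let $q$ be given by Lemma \ref{extend}. If $x\in b\cap[q]$, then $x$
agrees with $y$ on $W\setminus H$. So $x\rest J\in L'$, and $x=\pi_p(x)\in K$.
\end{proof}

In particular, a condition which is covered by countably many Borel sets has an
extension contained in one of them. A generic filter $G\subseteq\bbP$ therefore
determines a point $x^G\colon\kappa\times\omega\to 2$, where $x^G(v)=i$ if some
member of $G$ is contained in $\{x:x(v)=i\}$. Let $\dot x$ name this point.

\begin{lem}\label{point}
Let $G\subseteq\bbP$ be $\bV$-generic.
\begin{enumerate}
\item For each Borel set $K\subseteq X$ in $\bV$, $x^G\in K$ if and only if some
member of $G$ is contained in $K$. In particular, $G=\{C\in\bbP:x^G\in C\}$.
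\item For all $t\in T$ and $\alpha<\omega_1$, $x^G_t\cap A_\alpha$ is in $\bV$ and
$F(x^G_t\cap A_\alpha)=g_{t,\alpha}(x^G)$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (1) is proved by induction on a code for $K$. By the observation above, the
conditions contained in or disjoint from a given Borel set are dense, which
handles complements. The conditions contained in some $K_n$ are dense below any
condition contained in $\bigcup_n K_n$, which handles unions.

By Lemma \ref{extend}, $G$ contains some $b\cap[p]$ with $\delta_p(t)>\alpha$. Let
$z_0,z_1$ be as in Definition \ref{schemedef}. Since $x^G\in[p]$, we have
$x^G_t\cap A_\alpha=^*z_i$ for $i=g_{t,\alpha}(x^G)$. This gives (2).
\end{proof}

\section{Fusion}\label{fusionsec}

Fix a sufficiently large regular cardinal $\theta$. A \emph{suitable model} is an
elementary submodel of $H(\theta)$ containing $\bbP$ and the objects used to
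define it. A set of schemes is \emph{dense open} if each scheme is a subset of one
of its members, and each scheme extending one of its members belongs to it. The
following lemma adapts the usual fusion argument for Grigorieff forcing with a
nonmeager P-filter.

\begin{lem}\label{fusion}
Let $N$ be a countable suitable model and let $p\in N$ be a scheme. There is a
scheme $q$ with $p\subseteq q\subseteq N$ for which the following holds, where
$Z=((N\cap T)\times\omega)\setminus\dom(q)$.

If $\langle\cD_m:m\in\omega\rangle\in N$ is a decreasing sequence of dense open
sets of schemes and $W^*\subseteq Z$ is finite, then there are a finite $W$ with
$W^*\subseteq W\subseteq Z$ and a scheme $p'\in N$ with $p'\subseteq q$ such that
$p'\cup\sigma\in\cD_{|W|}$ for all $\sigma\in 2^W$.
\end{lem}

\begin{proof}
Let $\delta=N\cap\omega_1$ and let $\langle t_k:k\in\omega\rangle$ list $N\cap T$
without repetition. List the decreasing sequences of dense open sets which belong
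to $N$, each infinitely often. We choose schemes
$p=p_0\subseteq p_1\subseteq\cdots$ in $N$. Once $p_k$ is chosen, we let
$Z_k=B_\delta\cap E_{p_k}(t_k)$. This is cofinite in $B_\delta$, since
$\delta_{p_k}(t_k)<\delta$. We maintain that $Z_j\subseteq E_{p_k}(t_j)$ for all
$j\leq k$.

Suppose that $p_k$ is given, and let $\langle\cD_m:m\in\omega\rangle$ be the $k$th
sequence. For $n\in\omega$ let
\[W_n=(\{t_0,\dots,t_k\}\times n)\setminus\dom(p_k).\]
There is a scheme $r_n\supseteq p_k$, with domain disjoint from $W_n$, such that
$r_n\cup\sigma\in\cD_{|W_n|}$ for all $\sigma\in 2^{W_n}$. To find it, treat the
functions $\sigma$ one at a time: add $\sigma$ to the current scheme, extend the
result to a member of $\cD_{|W_n|}$, and then delete $W_n$ from the domain. We may
take $\langle r_n:n\in\omega\rangle$ in $N$. Choose $\gamma<\delta$ above all
$\delta_{r_n}(t_j)$ ($n\in\omega$, $j\leq k$), and $h\in\omega^{\omega}\cap N$ such
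that
\[h(n)>n\quad\text{and}\quad B_\gamma\setminus h(n)\subseteq E_{r_n}(t_j)
\qquad(n\in\omega,\ j\leq k).\]
Let $n_0=0$ and $n_{i+1}=h(n_i)$. By Lemma \ref{tower}(2) and elementarity, there
is a $\beta<\delta$ with $|B_\beta\cap n_{2i}|\leq i$ for all $i$. Then $B_\beta$,
and hence $B_\delta$, is disjoint from infinitely many of the intervals
$[n_i,n_{i+1})$. We can therefore fix $n\geq k$ such that
\[B_\delta\setminus n\subseteq B_\gamma\setminus h(n).\]
For $j\leq k$ we have $Z_j\subseteq E_{r_n}(t_j)$. Indeed,
$\{t_j\}\times(Z_j\cap n)\subseteq W_n$, and
$Z_j\setminus n\subseteq B_\gamma\setminus h(n)$.

Let $W=\bigcup_{j\leq k}\{t_j\}\times(Z_j\cap n)$, and let $p_{k+1}$ be the
extension of $r_n$ which gives the value $0$ to each member of $W_n\setminus W$.
Then $p_{k+1}\in N$, and
$p_{k+1}\cup\sigma\in\cD_{|W_n|}\subseteq\cD_{|W|}$ for all $\sigma\in 2^W$. For
$j\leq k$, the set $E_{p_{k+1}}(t_j)$ contains $Z_j$ and agrees with it below $k$.

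Let $q=\bigcup_k p_k$. Each $p_k$ is a countable member of $N$, so $q\subseteq N$.
For each $j$, $E_q(t_j)=Z_j=^*B_\delta$. For each $\alpha<\delta$, the set of
schemes $r$ with $\delta_r(t_j)>\alpha$ is in $N$, and it is dense open by Lemma
\ref{extend}. The corresponding constant sequence was treated, so
$\delta_{p_k}(t_j)>\alpha$ for some $k$, and $q$ inherits Definition
\ref{schemedef}(2) for $t_j$ and $\alpha$ from $p_k$. Thus $q$ is a scheme.
Finally, each finite subset of $Z$ is contained in the set $W$ of every
sufficiently late stage, and each sequence is treated at infinitely many stages.
\end{proof}

\begin{lem}\label{generic}
Let $N$ and $q$ be as in Lemma \ref{fusion}, and let $D\in N$ be a dense open
subset of $\bbP$. Then $K=X\setminus\bigcup(D\cap N)$ is not $q$-positive.
\end{lem}

\begin{proof}
Suppose first that $I=\cM$. By (S2) and (S3), the Borel set
$Y=\pi_q^{-1}[\bigcup(D\cap N)]$ depends only on $((N\cap R)\times\omega)\cup Z$.
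To see that $Y$ is comeager, it is then enough to show that it has nonmeager
intersection with each set $\{x\in O:\sigma^*\subseteq x\}$, where $O\in N$ is a
clopen base and $\sigma^*\in 2^{W^*}$ for a finite $W^*\subseteq Z$. Let $\cD$ be
the set of schemes $r$ such that $b\cap[r]\in D$ for some base $b\subseteq O$. It
is in $N$, and it is dense open by Lemma \ref{normal}(2). Apply Lemma \ref{fusion}
to the constant sequence with value $\cD$ to get $W$ and $p'$, and extend
$\sigma^*$ to some $\sigma\in 2^W$. By elementarity there is a base $b\subseteq O$
with $b\cap[p'\cup\sigma]\in D\cap N$. Then $Y$ contains the nonmeager set
$\{x\in b:\sigma\subseteq x\}$.

Now suppose that $I=\cN$. For each scheme $r$, choose a countable (possibly empty)
family of bases $b$ with $b\cap[r]\in D$ whose union $u(r)$ has the largest
possible measure. We take the function making these choices to be in $N$. Then
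\begin{itemize}
\item if $b\cap[r]\in D$, then $b\setminus u(r)$ is null;
\item if $r\subseteq r'$, then $u(r)\setminus u(r')$ is null, as $D$ is open;
\item if $r\in N$, then $u(r)\cap[r]$ is disjoint from $K$.
\end{itemize}
Let $\cD_m$ be the set of schemes $r$ such that
$\mu(u(r')\setminus u(r))\leq 4^{-m}$ for all schemes $r'\supseteq r$. These sets
are open and form a decreasing sequence in $N$. They are dense, since among the
extensions $r$ of a given scheme we can choose one for which $\mu(u(r))$ is within
$4^{-m}$ of the supremum.

Assume toward a contradiction that $K$ is $q$-positive. By Lemmas \ref{positive}
and \ref{normal}(2), there are a base $b$ and a scheme $q'\supseteq q$ such that
$b\cap[q']$ belongs to $D$ and is contained in $K$. Since $Z$ is infinite, Lemma
\ref{fusion} gives a set $W\subseteq Z$, of some finite size $m$ with
$2^{-m}<\mu(b)$, and a scheme $p'\subseteq q$ in $N$ such that
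$p'\cup\sigma\in\cD_m$ for all $\sigma\in 2^W$.

Consider the terms $x\mapsto\pi_{q'}(x)(w)$ for $w\in W$. Their variables lie
outside $\dom(q')$, by (S2). Let $q''$ extend $q'$ by giving the value $0$ to
those of these variables which are in $T\times\omega$. Then
$W\subseteq\dom(q'')$, and for $x\in[q'']$ the restriction $x\rest W$ is
determined by $x\rest(R\times\omega)$. So the sets
\[b_\sigma=\{x\in b:\pi_{q''}(x)\rest W=\sigma\}\qquad(\sigma\in 2^W)\]
depend only on $R\times\omega$. They partition $b$, so we may fix $\sigma$ with
$\mu(b_\sigma)>4^{-m}$.

Let $r$ be the scheme obtained from $q''$ by replacing its values on $W$ with
$\sigma$. By Lemma \ref{normal}(1), $b_\sigma\cap[r]=b_\sigma\cap[q'']$. This
condition is below $b\cap[q']$, so it belongs to $D$ and is contained in $K$. In
particular, $b_\sigma\setminus u(r)$ is null. Since $r$ extends
$p'\cup\sigma\in\cD_m$ and $\mu(b_\sigma)>4^{-m}$, there is a point
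$x\in b_\sigma\cap u(p'\cup\sigma)$. Now $\pi_r(x)$ is in
$b_\sigma\cap[r]\subseteq K$. It is also in
$u(p'\cup\sigma)\cap[p'\cup\sigma]$, which is disjoint from $K$ because
$p'\cup\sigma\in N$. This is a contradiction.
\end{proof}

\begin{lem}\label{proper}
The partial order $\bbP$ has the following properties.
\begin{enumerate}
\item It is proper.
\item For each name $\tau$ for a real, densely many conditions force
$\tau=f(\dot x)$ for some Borel function $f\colon X\to 2^{\omega}$ in $\bV$.
\item It is $\aleph_2$-c.c., preserves cofinalities and forces
$2^{\aleph_0}=\kappa$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $N$ be a countable suitable model containing a base $b$, a scheme $p$ and a
name $\tau$ for a real. Let $q$ be given by Lemma \ref{fusion}. The set $b\cap[p]$
is $q$-positive. By Lemma \ref{generic}, it remains so when intersected with all
the sets $\bigcup(D\cap N)$, for $D\in N$ dense open. By Lemma \ref{positive},
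this intersection contains a condition $C$. By Lemma \ref{point}(1), $C$ forces
the generic filter to meet each $D\cap N$. This proves (1). Let $f(x)(n)$ be $1$
if $x$ belongs to a condition in $N$ which forces $\tau(n)=1$, and $0$ otherwise.
Then $f$ is Borel and, by Lemma \ref{point}(1) again, $C$ forces $\tau=f(\dot x)$.
This proves (2).

Let $b_i\cap[p_i]$ ($i<\omega_2$) be conditions, and let $S_i$ be the projection
of $\dom(p_i)$ to $T$. By CH we may assume that the sets $S_i$ form a
$\Delta$-system with root $S$. Since $|\Lambda_t|\leq\aleph_1$ for all $t$, we may
also assume that the schemes $p_i$ have the same restriction to $S\times\omega$.
Then each $p_i\cup p_j$ is a scheme. The measure and category algebras of $X$ are
c.c.c., so $b_i\cap b_j$ is a base for some $i\neq j$, and the two corresponding
conditions are compatible. Thus $\bbP$ is $\aleph_2$-c.c., and by (1) it preserves
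cofinalities.

There are $\kappa^{\aleph_0}=\kappa$ Borel functions on $X$, so
$2^{\aleph_0}\leq\kappa$ is forced, by (2). Given $s<t$ in $T$ and a condition
$b\cap[p]$, take $n\in E_p(t)$. By (S2), $\pi_p(x)(s,n)$ does not depend on
$x(t,n)$, so $\{x\in b\cap[p]:x(s,n)\neq x(t,n)\}$ is $p$-positive and contains a
condition. Hence the reals $\dot x_t$ ($t\in T$) are forced to be distinct.
\end{proof}

\section{Measure and category}\label{mainsec}

We can now state the main theorem in its explicit form.

\begin{thrm}\label{explicit}
For either choice of $R$, the partial order $\bbP_{I,R}$ forces that
$\cU_I\subseteq\bD$. If $R$ is the set of odd ordinals below $\kappa$, then it
forces that $\cov(I)=\kappa$ and $\cU_I=\bD$.
\end{thrm}

Together with Lemma \ref{proper}, this gives Theorem \ref{main}. Parts (1) and (2)
use nonempty $R$, and part (3) uses $\bbP_{\cN,\emptyset}=\bbP_{\cM,\emptyset}$.
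The rest of this section verifies the statements in Proposition \ref{reduce}.

\begin{lem}\label{coding}
$\bbP$ forces that each set of at most $\aleph_1$ reals is $\bS$.
\end{lem}

\begin{proof}
Let $\langle\tau_\alpha:\alpha<\omega_1\rangle\in\bV$ be a sequence of names for
reals, let $G$ be generic and let $Y$ be the set of their realizations. Working in
$\bV$, choose for each $\alpha$ a maximal antichain of conditions $C$, each
paired with a Borel function $f$ such that $C$ forces $\tau_\alpha=f(\dot x)$. By
Lemma \ref{proper} this is possible, and the set $\Gamma$ of all the chosen pairs
has size at most $\aleph_1$. By Lemma \ref{point}(1),
\[Y=\{f(x^G):(C,f)\in\Gamma,\ x^G\in C\}.\]
Fix in $\bV$ an injection $e\colon\omega_1\to\kappa\times\omega$ such that the
members of $\Gamma$ depend only on its range. For each $(C,f)\in\Gamma$, choose an
$\eta<\omega_1$ and a hereditarily countable code $d$ for a Borel set
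$Q_d\subseteq 2^{\eta}\times 2^{\omega}$ such that
\[((x\circ e)\rest\eta,w)\in Q_d\iff x\in C\text{ and }f(x)=w.\]
This equivalence remains true in $\bV[G]$, by $\Pi^1_1$ absoluteness. Let
$\Xi\in\bV$ be the set of $\xi$ such that $\ell_\xi$ is one of the chosen pairs
$(\eta,d)$.

There are $s,t\in T$ such that, for all $\alpha<\omega_1$, $g_{t,\alpha}$ is the
term $x\mapsto x(e(\alpha))$, and $g_{s,\alpha}$ is the constant $1$ if
$\alpha\in\Xi$ and the constant $0$ otherwise. By Lemma \ref{point}(2), a real $w$
is in $Y$ if and only if there exist $\xi,\eta<\omega_1$, $d$ and $y\in 2^{\eta}$
such that
\begin{itemize}
\item $F(x^G_s\cap A_\xi)=1$ and $\ell_\xi=(\eta,d)$;
\item $F(x^G_t\cap A_\alpha)=y(\alpha)$ for all $\alpha<\eta$;
\item $(y,w)\in Q_d$.
\end{itemize}
Since $\omega_1$ is preserved, each relation which is $\Sigma_1$ over
$\bL_{\omega_1}[a]$ in $a$ is $\Sigma_1$ over $\HC^{\bV[G]}$ in $a$. By Lemma
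\ref{tower}(4), then, we have a $\Sigma_1$ definition of $Y$ over $\HC^{\bV[G]}$
from the reals $a$, $x^G_s$ and $x^G_t$. A set of reals with such a definition is
$\bS$ \cite[Lemma 25.25]{Je}.
\end{proof}

Fix a Borel set $\Omega\subseteq 2^{\omega}\times 2^{\omega}$ such that, in every
forcing extension, each section $\Omega_c$ is small and each small set is
contained in a section. For measure, let $c$ code a sequence of clopen sets $O_n$
with $\mu(O_n)\leq 2^{-n}$, and let $\Omega_c=\limsup_n O_n$. For category, let
$c$ code a sequence of closed nowhere dense sets, and let $\Omega_c$ be their
union. If $c$ is not such a code, $\Omega_c$ is empty.

Call a suitable model \emph{ample} if it has cardinality $\aleph_1$ and is closed
under $\omega$-sequences. By CH, each element of $H(\theta)$ belongs to an ample
model. An ample model contains all reals and all countable ordinals, so each of
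its members of size at most $\aleph_1$ is a subset of it.

\begin{lem}\label{avoid}
Suppose that $M$ is an ample model, $\rho\in M$ is a name for a real, $b\cap[p]$
is a condition, and $e$ is an injection from $\omega$ to
$(\kappa\times\omega)\setminus(M\cup\dom(p))$. Then some extension of $b\cap[p]$
forces that $\dot x\circ e\notin\Omega_\rho$.
\end{lem}

\begin{proof}
Let $J=(M\cap\kappa)\times\omega$. For $t\in M\cap T$ we have
$\Lambda_t\subseteq M$, so (S3) applies to $J$ and any scheme. By Lemma
\ref{proper} and elementarity, $M$ contains a maximal antichain of conditions as
in Lemma \ref{proper}(2) for $\rho$, and this antichain is a subset of $M$. So
there are a condition $C\in M$ compatible with $b\cap[p]$ and a Borel function
$f\in M$ such that $C$ forces $\rho=f(\dot x)$. Both $C$ and $f$ depend only on
$J$. By Lemma \ref{normal}(2), there is a common extension $c\cap[q]$ with
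$c\subseteq b$ and $q\supseteq p$.

Let $r$ be the scheme $p\cup(q\rest J)$. Then $c\cap[r]\subseteq b\cap[p]$. If
$x\in c\cap[r]$, then $\pi_q(x)\in C$, and $\pi_q(x)$ agrees with $x$ on $J$ by
(S3). So $c\cap[r]\subseteq C$ as well. Let
\[K=\{x\in X:x\circ e\in\Omega_{f(x)}\}.\]
The value $f(\pi_r(x))$ depends only on $x\rest J$. The range of $e$ is disjoint
from $J$ and from $\dom(r)$, and in particular $\pi_r(x)\circ e=x\circ e$. By the
Fubini or Kuratowski--Ulam theorem, $\pi_r^{-1}[K]$ is small. Hence
$(c\cap[r])\setminus K$ is $r$-positive and contains a condition, by Lemma
\ref{positive}. This condition is as required.
\end{proof}

\begin{lem}\label{union}
$\bbP$ forces that each set of reals in $\cU_I$ is a union of $\aleph_1$ analytic
sets.
\end{lem}

\begin{proof}
Let $\dot A$ be a name which every condition forces to be a set of reals in
$\cU_I$, and let $M$ be an ample model containing $\dot A$. Let $\Phi$ be the set
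of pairs of names $(\dot\varphi,\rho)\in M$ for which it is forced that
$\dot\varphi\colon 2^{\omega}\to 2^{\omega}$ is a Borel function, $\rho$ is a real
and $\dot\varphi^{-1}[\dot A]\setminus\Omega_\rho$ is Borel. By the definition of
$\cU_I$, the maximum principle and elementarity, each name $\dot\varphi\in M$ for
a Borel function from $2^{\omega}$ to $2^{\omega}$ occurs in such a pair. For each
pair in $\Phi$, the set
\[\dot A\cap\dot\varphi[2^{\omega}\setminus\Omega_\rho]
=\dot\varphi\bigl[\dot\varphi^{-1}[\dot A]\setminus\Omega_\rho\bigr]\]
is forced to be analytic. As $|\Phi|\leq\aleph_1$, it is enough to show that the
sets $\dot\varphi[2^{\omega}\setminus\Omega_\rho]$ are forced to cover the reals.

Given a name $\tau$ for a real and a condition, pass to an extension $b\cap[p]$
which forces $\tau=f(\dot x)$ for a Borel function $f$. Replacing $f$ with
$f\circ\pi_p$, we may assume that $f$ depends only on a countable set of variables
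disjoint from $\dom(p)$. Choose injections
\[d\colon\omega\to(\kappa\times\omega)\cap M,\qquad
e\colon\omega\to(\kappa\times\omega)\setminus(M\cup\dom(p))\]
whose ranges together cover this set. Then $f(x)=f'(x\circ d,x\circ e)$ for a
Borel function $f'\colon 2^{\omega}\times 2^{\omega}\to 2^{\omega}$. Since $M$ is
ample, $d$ and $f'$ are in $M$. So $M$ contains a name $\dot\varphi$ for the
function $z\mapsto f'(\dot x\circ d,z)$. Take $\rho$ with
$(\dot\varphi,\rho)\in\Phi$. By Lemma \ref{avoid}, some extension of $b\cap[p]$
forces that $\dot x\circ e\notin\Omega_\rho$, and therefore that
$\tau=\dot\varphi(\dot x\circ e)\in\dot\varphi[2^{\omega}\setminus\Omega_\rho]$.
\end{proof}

\begin{lem}\label{covering}
If $R$ is the set of odd ordinals below $\kappa$, then $\bbP$ forces that
$\cov(I)=\kappa$.
\end{lem}

\begin{proof}
Let $\lambda<\kappa$ and let $\rho_\xi$ ($\xi<\lambda$) be names for reals. Choose
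ample models $M_\xi$ with $\rho_\xi\in M_\xi$, and take
$t\in R\setminus\bigcup_{\xi<\lambda}M_\xi$. The range of the map $e(n)=(t,n)$ is
disjoint from each $M_\xi$ and from the domain of every scheme. By Lemma
\ref{avoid}, for each $\xi$ the conditions forcing
$\dot x_t\notin\Omega_{\rho_\xi}$ are dense. So the sets $\Omega_{\rho_\xi}$ are
forced not to cover the reals. Thus $\kappa\leq\cov(I)\leq 2^{\aleph_0}=\kappa$ in
the extension.
\end{proof}

Since $\kappa>\aleph_1$, Theorem \ref{explicit} now follows from Proposition
\ref{reduce}.

\section{Limitations}\label{limitsec}

We finish by showing that Theorem \ref{main} is sharp in several respects. We no
longer assume its hypotheses. By the Mansfield--Solovay theorem
\cite[Theorem 25.23]{Je}, a $\bS$ set of reals without a perfect subset is
contained in $\bL[c]$ for some real $c$, and so has size at most $\aleph_1$. We
combine this with classical constructions of universally small sets.

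\begin{thrm}\label{zfc}
Let $I$ be one of $\cN$ and $\cM$, and let $I'$ be the other. If
$\cU_I\subseteq\bD$, then the following hold.
\begin{enumerate}
\item Each set of $\aleph_1$ reals is contained in $\bL[c]$ for some real $c$
with $\omega_1^{\bL[c]}=\omega_1$, and $2^{\aleph_1}=2^{\aleph_0}$.
\item $\non(I)=\aleph_1$.
\item $\cU_I=\bD$ if and only if $\cov(I)>\aleph_1$.
\item $\cU_{I'}\neq\bD$.
\end{enumerate}
In particular, the three statements in Theorem \ref{main} are pairwise
incompatible.
\end{thrm}

\begin{proof}
For (1), let $y_\alpha$ ($\alpha<\omega_1$) be reals. Let $\mathrm{WO}$ be the set
of reals coding wellorderings of $\omega$, choose $w_\alpha\in\mathrm{WO}$ of
ordertype $\omega+\alpha$, and let $Z=\{(w_\alpha,y_\alpha):\alpha<\omega_1\}$. By
the boundedness theorem, each analytic subset of $\mathrm{WO}\times 2^{\omega}$
has countable intersection with $Z$. In particular, $Z$ has no perfect subset. If
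$\varphi\colon 2^{\omega}\to 2^{\omega}\times 2^{\omega}$ is Borel, then the
coanalytic set $\varphi^{-1}[\mathrm{WO}\times 2^{\omega}]$ is the union of a
small set and a Borel set $B$, and $\varphi[B]\cap Z$ is countable. It follows
that every subset of $Z$ is in $\cU_I$, and hence is $\bD$. So
$2^{\aleph_1}=2^{\aleph_0}$, and $Z\subseteq\bL[c]$ for some real $c$. The model
$\bL[c]$ contains all the reals $y_\alpha$ and $w_\alpha$.

For (2), Grzegorek proved that there are a universally null set of size
$\non(\cN)$ \cite{Gr1} and a universally meager set of size $\non(\cM)$
\cite{Gr2}. Let $Z\subseteq 2^{\omega}$ be the one corresponding to $I$; it has no
perfect subset. Let $\varphi\colon 2^{\omega}\to 2^{\omega}$ be Borel, and let $Q$
be the countable set of points with non-small preimage. Then
$\varphi^{-1}[Z\setminus Q]$ is small. For measure, this is because
$B\mapsto\mu(\varphi^{-1}[B\setminus Q])$ is an atomless Borel measure. For
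category, the Borel sets $B$ with $\varphi^{-1}[B\setminus Q]$ meager form a
$\sigma$-ideal containing the singletons. If it is proper, its quotient is an
atomless complete subalgebra of a Cohen algebra, and so is isomorphic to the Cohen
algebra. By \cite{Za}, a universally meager set is contained in a member of each
such ideal. In both cases $Z\in\cU_I$, so $Z$ is $\bS$ and $|Z|\leq\aleph_1$.

One direction of (3) is in Proposition \ref{reduce}. For the other, suppose that
$\cU_I=\bD$. By (1), any $\aleph_1$ small Borel sets have codes in a single model
$\bL[c]$, and by Theorem \ref{js} they do not cover the reals.

Finally, if $\cU_{I'}=\bD$, then $\cov(I')>\aleph_1$ by (3) applied to $I'$. This
contradicts (2) and Rothberger's inequality $\cov(I')\leq\non(I)$ (see
\cite{BJ}).
\end{proof}

\begin{thrm}\label{ground}
Let $\psi$ be any of the three statements in Theorem \ref{main}.
\begin{enumerate}
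\item If $\omega_1^{\bL[a]}=\omega_1$ for some real $a$, then $\psi$ holds in a
proper forcing extension.
\item The statement $\psi$ holds in some set-generic extension if and only if some
set of ordinals has no sharp.
\end{enumerate}
\end{thrm}

\begin{proof}
For (1), first force CH with a $\sigma$-closed partial order, and choose
$Y\subseteq\omega_1$ with $\HC\subseteq\bL[Y]$. Then code $Y$ by a real $c$, using
Jensen--Solovay almost disjoint coding relative to an $\omega_1$-sequence of
almost disjoint sets in $\bL[a]$. Both $Y$ and the generic filter belong to
$\bL[a,c]$. The coding forcing is a c.c.c.\ subset of $\HC$, so each real of the
extension has a hereditarily countable name, which is in $\bL[Y]$. Thus every real
of the extension is in $\bL[a,c]$, and Theorem \ref{main} applies there. The
composition of the three forcings is proper.

For (2), suppose that $Y$ is a set of ordinals without a sharp, and let
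$\lambda>\sup Y$ be a singular strong limit cardinal. By Jensen's covering theorem
relativized to $Y$, we have $(\lambda^+)^{\bL[Y]}=\lambda^+$. After forcing with
$\mathrm{Coll}(\omega,\lambda)$, there is a real $a$ such that $Y\in\bL[a]$ and
$\lambda$ is countable in $\bL[a]$. Then $\omega_1^{\bL[a]}=\omega_1$, and (1)
applies. Conversely, if every set of ordinals has a sharp, then the same is true
in each set-generic extension. In such an extension
$\omega_1^{\bL[c]}<\omega_1$ for every real $c$, so $\psi$ fails by Theorem
\ref{zfc}(1).
\end{proof}

\begin{remark}
Our results do not settle whether every universally measurable set can have the
property of Baire, a question discussed in \cite{LS}. In fact this fails whenever
$\cU_{\cN}=\bD$. In that case $\cov(\cM)\leq\non(\cN)=\aleph_1$, so by Theorem
\ref{zfc}(1) there is a real $c$ such that no real is Cohen over $\bL[c]$. Theorem
\ref{js} then gives a $\bD$ set, and thus a universally measurable set, without
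the property of Baire.
\end{remark}

\end{document}
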